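# Posterior Contraction of BART from Typical Residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong and Ročková (2023) proved that Bayesian additive regression trees (BART) adapt to sparsity, anisotropy and jumps in Gaussian regression with fixed design and unknown variance. We give a short proof of their contraction theorem for the same prior, function class and rate. The residuals of a posterior draw look like Gaussian noise, and so do the true residuals. Subtracting one vector from the other bounds the errors in both the regression function and the variance. The tree prior enters through a single lemma, proved with independent coins and a Pólya urn. No tests or covering numbers are needed, and the posterior bound is exponentially small.

## 1. Introduction

### 1.1 Motivation

BART (Chipman et al., 2010) models a regression function as a sum of randomly grown step functions. Contraction rates over isotropic Hölder classes were obtained by Ročková and van der Pas (2020), Linero and Yang (2018), and Ročková and Saha (2019). Jeong and Ročková (2023), henceforth JR, reached a much larger class. Their main contraction result, Theorem 2, covers sparse functions whose smoothness changes with direction and location and which may jump.

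Its proof follows the testing method of Ghosal et al. (2000). It imports a general contraction theorem, local tests for unknown variance, and a tail bound for tree sizes. It then needs four lemmas on prior mass, metric entropy and a sieve, together with two concentration inequalities for the Dirichlet distribution.

Later work retains this method. Jeong (2025) constructs the Gaussian tests directly, in four cases, and leaves entropy and sieve conditions to be checked. Heo and Jeong (2026) check those conditions for rotated trees in fixed dimension. Ji and Peng (2026) take the testing route for Poisson trees.

### 1.2 Our Contribution

A posterior draw $(f,\sigma)$ and the truth $(f_0,\sigma_0)$ give two decompositions of the data,
$$
Y=f+\sigma z=f_0+\sigma_0z_0 .
$$
The vector $z_0$ is standard normal under the true law. The vector $z$ is standard normal under the joint law of prior and data, and the Cauchy–Schwarz inequality carries this information to the posterior. Both vectors therefore have length close to $\sqrt n$ and small projections on the subspaces spanned by small forests. The projections control $f-f_0$, and the lengths then control $\sigma-\sigma_0$.

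The ingredients have precedents. Moving small probabilities from the prior predictive law to the true law goes back to Barron (1988) and is developed by Kleijn (2021). Zhang and Gao (2020) use Rényi divergences in prior mass conditions. Chaloner and Brant (1988) and Johnson (2007) use the distribution of posterior residuals for model checking. Simultaneous bounds on noise projections are standard in model selection (Birgé and Massart, 2001; Gao et al., 2020), as is the use of code lengths (Barron and Cover, 1991). Linero (2018) introduced the Dirichlet splitting prior and studied how many coordinates it selects. We have not seen these ingredients combined into the argument below.

The simplification has two parts.

- **Typical residuals.** Lemma 2 replaces the general contraction theorem, the tests and the entropy calculation. Step-heights and variance are neither truncated nor discretized. One union bound over forests remains.
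- **One cost function.** Lemma 1 replaces the branching-process tail bound, both Dirichlet inequalities and the enumeration of trees.

Beyond textbook identities, the only result we quote in the proofs is a chi-squared tail bound.

### 1.3 Preview and Outline of the Paper

We observe
$$
Y_i=f_0(x_i)+\varepsilon_i,\qquad \varepsilon_i\overset{\rm iid}{\sim}\mathrm N(0,\sigma_0^2),\qquad i=1,\dots,n, \tag{1}
$$
at fixed points $x_i\in[0,1]^p$. Suppose that $f_0$ depends on $d$ coordinates and has $R$ pieces, with Hölder constant $\lambda$ and harmonic mean smoothness $\bar\alpha$. Theorem 1 gives the contraction rate
$$
\epsilon_n=\sqrt{\frac{d\log p}{n}}+\bar\epsilon_n,\qquad
\bar\epsilon_n=(\lambda d)^{d/(2\bar\alpha+d)}\Big(\frac{R\log n}{n}\Big)^{\bar\alpha/(2\bar\alpha+d)}. \tag{2}
$$
Sections 2 and 3 describe the functions and priors, and Section 4 treats approximation. Section 5 states the theorem, Section 6 applies the argument to additive regression, and Section 7 discusses its scope. The proofs are in the Appendix.

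## 2. Preliminaries

### 2.1 Notation and Terminology

We write $|\cdot|$ for the Euclidean norm. Where convenient, a function is identified with its vector of values at the design points, so that $\|f\|_n=|f|/\sqrt n$. The symbol $\mathbb E_0$ denotes expectation under (1), and $n\ge3$ throughout.

The quantities $d,p,R,\lambda,\bar\alpha$ may vary with $n$. Constants, including those in $\lesssim$ and $\asymp$, depend only on the fixed prior parameters and the constants in the assumptions. A *box* is a product of intervals of positive length.

### 2.2 Sparse Piecewise Anisotropic Functions

**Definition 1 (Function class).** A function $f_0:[0,1]^p\to\mathbb R$ belongs to $\Gamma$ if the following holds. There are a set $S_0$ of $d\ge1$ coordinates and a partition of $[0,1]^p$ into boxes $\Xi_1,\dots,\Xi_R$, restricting only those coordinates, such that
$$
|f_0(x)-f_0(y)|\le\lambda\sum_{j\in S_0}|x_j-y_j|^{\alpha_{rj}},\qquad x,y\in\Xi_r .
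$$
Here $\alpha_{rj}\in(0,1]$ and $\sum_{j\in S_0}\alpha_{rj}^{-1}=d/\bar\alpha$ for every $r$.

This is the class in Definitions 1–3 of JR. It contains their continuous variant.

### 2.3 Trees and Forests

A *split-net* $\mathcal Z$ is a finite subset of $[0,1]^p$. Let $\mathcal Z_j$ be the set of its $j$th coordinates, and put $b=\max_j\#\mathcal Z_j$.

A *$\mathcal Z$-tree* starts from the root $[0,1]^p$, of depth zero, and repeatedly divides a box into $\{x_j\le\tau\}$ and $\{x_j>\tau\}$. The split-point $\tau\in\mathcal Z_j$ must be interior to the $j$th side of the box.

A *forest* $\mathcal E$ is a list of $T$ such trees, where $T$ is fixed. A vector $B$ assigns a step-height to each leaf, and $f_{\mathcal E,B}$ is the sum of the $T$ resulting step functions.

## 3. Tree and Forest Priors in High Dimensions

Fix $\nu\in(0,1/2)$, $\zeta>0$ and $\xi>1$, and draw
$$
\eta\sim\mathrm{Dir}(\zeta p^{-\xi},\dots,\zeta p^{-\xi})
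$$
on the $p$ coordinates. Given $\eta$, a node at depth $\ell$ attempts a split with probability $\nu^{\ell+1}$. It draws a coordinate from $\eta$ and then an admissible split-point uniformly. If that coordinate offers no split-point, the node remains a leaf. JR leave this last case implicit; our convention is that of Heo and Jeong (2026). The trees may share $\eta$ or use independent copies, and the proofs cover both choices.

For a forest $\mathcal E$, let $K$ be the total number of leaves and $s$ the number of distinct splitting coordinates. Let $D$ be the sum of $(\text{depth}+1)$ over all internal nodes. Define the *cost*
$$
c(\mathcal E)=K\log n+s\log p+D .
$$
The next lemma says that a cheap forest has substantial prior mass and that a random forest is rarely expensive.

**Lemma 1 (Cost of a forest).** *Suppose that $\log b\lesssim\log n$.*

*(i) There is a constant $C$ such that $\Pi(\mathcal E)\ge e^{-Cc(\mathcal E)}$ whenever $c(\mathcal E)\le n$.*

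*(ii) For every fixed $\kappa\in(0,\xi-1]$ with $2\nu e^\kappa<1$,*
$$
\log\int e^{\kappa c(\mathcal E)}\,d\Pi\lesssim n^\kappa+\log p .
$$

**Proof.** See Section A.1.

## 4. Approximating the True Function

The theorem of JR has an approximation property among its hypotheses, namely (A6) below. We include its derivation from regularity of the split-net, so that nothing here rests on their approximation theorem. The construction is their anisotropic $k$-d tree.

Let $L_0$ be a positive integer with
$$
2^{L_0}\asymp\Big(\frac{n\lambda^2d^2}{R\log n}\Big)^{d/(2\bar\alpha+d)} .
$$
Substitution in (2) gives
$$
\lambda d\,2^{-\bar\alpha L_0/d}\asymp\bar\epsilon_n,\qquad R2^{L_0}\log n\asymp n\bar\epsilon_n^2 . \tag{3}
$$

**Definition 2 (Regular split-net).** Start with the box $\Xi_r$ and counters $l_j=0$ for $j\in S_0$. In each of $L_0$ rounds, take the first $j$ minimizing $\alpha_{rj}l_j$. Split every current cell at its median admissible split-point in coordinate $j$, and increase $l_j$ by one. The net is *regular on $\Xi_r$* if all rounds can be completed and every final cell has $j$th side $\lesssim2^{-l_j}$ for each $j\in S_0$.

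**Proposition 1 (Approximation).** *Let $f_0\in\Gamma$, and let $\mathcal Z$ be regular on every $\Xi_r$. Let $\mathcal T^*$ be a $\mathcal Z$-tree whose leaves $\Omega_r^*$ carry distinct labels $r\in\{1,\dots,R\}$. Then $\mathcal T^*$ can be extended, by at most $L_0$ levels of splits along $S_0$, to a $\mathcal Z$-tree carrying a step function $\hat f_0$ with the following properties.*

*(i) $|\hat f_0(x)-f_0(x)|\lesssim\bar\epsilon_n$ for $x\in\Omega_r^*\cap\Xi_r$.*

*(ii) If $f_0$ is continuous, then $|\hat f_0(x)-f_0(x^*)|\lesssim\bar\epsilon_n$ for $x\in\Omega_r^*$, where $x^*$ is the point of the closure of $\Xi_r$ nearest to $x$.*

**Proof.** See Section A.2.

By (i), $\|\hat f_0-f_0\|_n\lesssim\bar\epsilon_n$ whenever $\Omega_r^*$ and $\Xi_r$ contain the same design points. This can always be arranged if the $\Xi_r$ form a tree partition and $\mathcal Z$ is the design, contained in $(0,1]^p$. Descend the true tree and omit each rule that separates no design points in the current box. Lower each remaining threshold to the largest coordinate value among the design points that it sends left. No depth increases in this process.

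For continuous $f_0$, part (ii) gives the same conclusion once the boundaries are matched so closely that $|f_0(x)-f_0(x^*)|\lesssim\bar\epsilon_n$.

## 5. BART in Nonparametric Regression

### 5.1 Posterior Contraction Rates

We number the assumptions as in JR.

- **(A1)** $f_0\in\Gamma$, with $\lambda\gtrsim1$.
- **(A2)** $\epsilon_n\to0$.
- **(A3)** $\|f_0\|_\infty\lesssim\sqrt{\log n}$.
- **(A4)** $C_0^{-1}\le\sigma_0^2\le C_0$ for a constant $C_0$.
- **(A5)** $\log b\lesssim\log n$.
- **(A6)** A $\mathcal Z$-tree $\mathcal T^*$ with at most $R$ leaves has an extension $\widehat{\mathcal T}$, by at most $L_0$ levels, carrying a step function $\hat f_0$ with $\|\hat f_0-f_0\|_n\lesssim\bar\epsilon_n$. All splits are along $S_0$.
- **(A7)** The depth of $\mathcal T^*$ is $\lesssim\log n$.

The prior is as follows.

- **(P1)** The forest has the prior of Section 3.
- **(P2)** Given the forest, $B$ is centered normal, with covariance eigenvalues in a fixed compact subset of $(0,\infty)$.
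- **(P3)** Independently, $\sigma^2$ has a fixed inverse gamma distribution.

**Theorem 1 (Fixed design regression; Theorem 2 of JR).** *Under model (1), (A1)–(A7) and (P1)–(P3), there is a constant $M$ such that, for all large $n$,*
$$
\mathbb E_0\Pi\big\{\|f-f_0\|_n+|\sigma^2-\sigma_0^2|>M\epsilon_n\ \big|\ Y\big\}\le2e^{-n\epsilon_n^2}\longrightarrow0 .
$$

**Proof.** See Section A.3.

**Remark 1.** JR treat $\lambda$ as fixed or growing. They use $\lambda\gtrsim1$ in proving their Corollary 1, and its consequence $n\epsilon_n^2\gtrsim n^{1/3}$ in proving their Lemma 7. We have written this convention into (A1). Our proof needs only $n\epsilon_n^2\gtrsim n^\gamma$ for some $\gamma>0$. Their version of (A6) prescribes the particular tree $\widehat{\mathcal T}$ and implies ours.

### 5.2 Contraction from Typical Residuals

The statistical part of the proof does not involve trees.

**Lemma 2 (Typical residuals).** *Let $Y\sim\mathrm N(f_0,\sigma_0^2I_n)$, and let $\Pi$ be any prior on $(f,\sigma)\in\mathbb R^n\times(0,\infty)$. Suppose that $w\ge1$ and $5w\le u\le n/256$ satisfy the following conditions.*

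*(a) The set $U=\{|f-f_0|^2\le\sigma_0^2w,\ 1\le\sigma^2/\sigma_0^2\le1+1/n\}$ has $\Pi(U)\ge e^{-w}$.*

*(b) There are at most $e^u$ linear subspaces of $\mathbb R^n$, each of dimension at most $u$, whose union $W$ satisfies $\Pi(f-f_0\notin W)\le e^{-5w}$.*

*Then*
$$
\mathbb E_0\Pi\Big\{\|f-f_0\|_n>16\sigma_0\sqrt{u/n}\ \text{ or }\ |\sigma^2-\sigma_0^2|>128\sigma_0^2\sqrt{u/n}\ \Big|\ Y\Big\}\le2e^{-w}.
$$

**Proof.** See Section A.4.

## 6. A Further Application

The proof of Theorem 1 uses the function class only to produce one cheap approximating forest. Additive functions therefore need no new argument; compare Theorem 7 of JR.

**Corollary 1 (Additive regression).** *Let $f_0=\sum_{t=1}^{T_0}f_{0t}$ with $T_0\le T$. Suppose that each component satisfies (A1)–(A3), (A6) and (A7), with its own parameters and rate $\epsilon_{t,n}$. Under (A4), (A5) and (P1)–(P3), Theorem 1 holds with $\epsilon_n=(\sum_t\epsilon_{t,n}^2)^{1/2}$.*

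**Proof.** See the end of Section A.3.

## 7. Discussion

Each feature of the tree prior has a visible role. The condition $\nu<1/2$ makes the splitting probabilities summable over the infinite binary tree. The condition $\xi>1$ makes every new coordinate after the first polynomially unlikely in $p$. The priors on $B$ and $\sigma^2$ enter only through lower bounds on their densities near the target, so their tails play no part.

The argument relies on additive noise and the empirical norm. We do not revisit the minimax lower bound of JR or their results on random design, density estimation and classification.

## Appendix A. Technical Proofs

### A.1 Proof of Lemma 1

Integrating out $\eta$ gives the Pólya urn (Blackwell and MacQueen, 1973). After $i$ draws from $\eta$, of which $i_j$ equal $j$, the next draw equals $j$ with probability
$$
\frac{\zeta p^{-\xi}+i_j}{\zeta p^{1-\xi}+i}. \tag{4}
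$$
Call the draw *new* if $i_j=0$. There is one urn for each copy of $\eta$, so there are at most $T$ urns.

*Verification of (i).* The forest has fewer than $K\le n$ splits, and at most $Ts$ of their coordinate draws are new. By (4), each required coordinate has conditional probability at least $\min(\zeta,1)/(\zeta+n)$, multiplied by $p^{-\xi}$ if it is new. Each split-point has probability at least $1/b$. The decisions to split contribute $\nu^D$, and the decisions to stop contribute at least $(1-\nu)^K$. Hence
$$
\Pi(\mathcal E)\ge\nu^D\,p^{-\xi Ts}\Big(\frac{(1-\nu)\min(\zeta,1)}{(\zeta+n)\,b}\Big)^{K}\ge e^{-Cc(\mathcal E)} .
$$

*Verification of (ii).* Toss all coins in advance. To each node $v$ of $T$ infinite binary trees, attach an independent variable $I_v\sim\mathrm{Bernoulli}(\nu^{\ell_v+1})$, where $\ell_v$ is its depth. The total $N=\sum_vI_v$ is almost surely finite because $2\nu<1$.

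Draw a coordinate at each of these $N$ nodes, whether or not the growing forest reaches it. The forest splits only at such nodes. Thus
$$
K\le T+N,\qquad D\le\sum_vI_v(\ell_v+1),
$$
and $s$ is at most the number of new draws.

Condition on the coins. By (4), every draw after the first in its urn is new with conditional probability at most $\zeta p^{1-\xi}$. Successive conditioning and $\kappa\le\xi-1$ give
$$
\mathbb E\big(p^{\kappa s}\mid (I_v)_v\big)\le p^{\kappa T}\big(1+p^\kappa\zeta p^{1-\xi}\big)^N\le p^{\kappa T}(1+\zeta)^N .
$$
The coins are independent, and $\mathbb E a^{I_v}\le\exp(a\nu^{\ell_v+1})$ for $a>0$. Therefore
$$
\begin{aligned}
\mathbb E e^{\kappa c(\mathcal E)}
&\le(np)^{\kappa T}\,\mathbb E\prod_v\big\{(1+\zeta)n^\kappa e^{\kappa(\ell_v+1)}\big\}^{I_v}\\
&\le(np)^{\kappa T}\exp\Big\{(1+\zeta)n^\kappa\,T\sum_{\ell\ge0}2^\ell(\nu e^\kappa)^{\ell+1}\Big\}.
\end{aligned}
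$$
The series converges, and $\kappa\log n\le n^\kappa$. ∎

### A.2 Proof of Proposition 1

Fix $r$, and let $\mu=\min_j\alpha_{rj}l_j$ after the last round of Definition 2. When coordinate $j$ was last chosen, $\alpha_{rj}(l_j-1)$ was the current minimum, and that minimum never decreases. Hence $l_j\le1+\mu/\alpha_{rj}$, which also holds if $j$ was never chosen.

Summing over $j$ gives $L_0\le d+\mu d/\bar\alpha$, so $\mu\ge\bar\alpha L_0/d-1$. By regularity and (3), the oscillation of $f_0$ on each cell is
$$
\lesssim\lambda\sum_{j\in S_0}2^{-\alpha_{rj}l_j}\le\lambda d\,2^{-\mu}\lesssim\bar\epsilon_n .
$$

Apply the same splitting rules to $\Omega_r^*$. A rule whose split-point is not interior to the current box sends the whole box one way and can be omitted. Give each resulting leaf the value of $f_0$ at a point of the corresponding cell of $\Xi_r$. This proves (i).

All these split-points are interior to the sides of $\Xi_r$, so $x$ and $x^*$ follow the same path. The point $x^*$ lies in the closure of the cell at the end of that path. Continuity now gives (ii). ∎

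### A.3 Proofs of Theorem 1 and Corollary 1

We verify the two conditions of Lemma 2. Since $\lambda\gtrsim1$ and $d/(2\bar\alpha+d)\ge1/3$, formula (2) gives
$$
n^{1/3}+\log p\lesssim n\epsilon_n^2=o(n). \tag{5}
$$

*Step 1: A cheap approximating forest.* Let $\widehat{\mathcal E}$ consist of $\widehat{\mathcal T}$ and $T-1$ unsplit roots of height zero. Clip the heights of $\hat f_0$ to $[-\|f_0\|_\infty,\|f_0\|_\infty]$, which does not increase its error. Call the full vector of heights $\widehat B$.

This forest has at most $R2^{L_0}+T$ leaves and uses at most $d$ coordinates. By (3), $L_0\lesssim\log n$, so (A7) bounds all depths by a multiple of $\log n$. Using (3) once more, we obtain
$$
c(\widehat{\mathcal E})\lesssim n\epsilon_n^2,\qquad
\|\widehat B\|_\infty\lesssim\sqrt{\log n},\qquad
\|f_{\widehat{\mathcal E},\widehat B}-f_0\|_n\lesssim\epsilon_n . \tag{6}
$$

*Step 2: Condition (a).* Let $\widehat K$ be the number of leaves of $\widehat{\mathcal E}$. Consider the event
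$$
\mathcal E=\widehat{\mathcal E},\qquad\|B-\widehat B\|_\infty\le n^{-1/2},\qquad1\le\sigma^2/\sigma_0^2\le1+1/n .
$$
On this event, $|f-f_0|\le T+|f_{\widehat{\mathcal E},\widehat B}-f_0|\lesssim\sqrt n\,\epsilon_n$. Its prior probability is a product of three factors.

- The forest has probability at least $e^{-Cc(\widehat{\mathcal E})}$ for large $n$, by Lemma 1(i).
- The cube of heights has volume $(2/\sqrt n)^{\widehat K}$, and $|B|^2\lesssim\widehat K\log n$ on it. By (P2), its probability is at least $e^{-C'\widehat K\log n}$.
- The interval for $\sigma^2$ has probability $\gtrsim1/n$, by (A4) and (P3).

Since $\widehat K\log n\le c(\widehat{\mathcal E})\lesssim n\epsilon_n^2$, condition (a) holds with $w=C_1n\epsilon_n^2$ for a large constant $C_1\ge1$.

*Step 3: Condition (b).* Apply Lemma 1(ii) with a fixed admissible $\kappa\le1/3$. Markov's inequality and (5) give a constant $C_2$ such that
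$$
\Pi\{c(\mathcal E)>C_2w\}\le e^{-5w}.
$$
For large $n$ we have $C_2w\le n$. By Lemma 1(i), every forest of cost at most $C_2w$ then has prior mass at least $e^{-CC_2w}$. These masses sum to at most one, so there are at most $e^{CC_2w}$ such forests.

For each of them, $f_{\mathcal E,B}-f_0$ lies in the span of $f_0$ and the leaf indicators, whatever $B$ is. This span has dimension at most $K+1\le C_2w+1$. Condition (b) therefore holds with $u=C_3w$ for a constant $C_3\ge5$.

By (5), $u\le n/256$ for large $n$. Since $\sqrt{u/n}\asymp\epsilon_n$, Lemma 2 and (A4) prove Theorem 1. ∎

For Corollary 1, perform Step 1 for each component and place the resulting trees in one forest, padded with unsplit roots. Because $T$ is fixed, (5) and (6) hold with the combined rate. Steps 2 and 3 are unchanged. ∎

### A.4 Proof of Lemma 2

*Step 1: Typical noise.* Put $\rho=4\sqrt u$. For each subspace $V$ in (b), let $P_V$ be the orthogonal projection on $V$. Define
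$$
G=\big\{z\in\mathbb R^n:\ \big||z|-\sqrt n\big|\le\rho\ \text{ and }\ |P_Vz|\le\rho\text{ for every }V\big\}.
$$
For $X\sim\chi_k^2$ and $x>0$, Lemma 1 of Laurent and Massart (2000) gives
$$
\Pr\{X\ge k+2\sqrt{kx}+2x\}\le e^{-x},\qquad\Pr\{X\le k-2\sqrt{kx}\}\le e^{-x}.
$$
Thus each of the events $\sqrt X>\sqrt k+2\sqrt x$ and $\sqrt X<\sqrt k-2\sqrt x$ has probability at most $e^{-x}$. Take $x=2u$ and note that $\sqrt u+2\sqrt{2u}\le\rho$. For a standard normal vector $z$, the union bound yields
$$
\Pr(z\notin G)\le(e^u+2)e^{-2u}\le2e^{-5w}. \tag{7}
$$
In particular, (7) applies to $z_0=(Y-f_0)/\sigma_0$ under the true law.

*Step 2: Posterior residuals are typical.* Let $p_{f,\sigma}$ be the density of $\mathrm N(f,\sigma^2I_n)$. Put $p_0=p_{f_0,\sigma_0}$ and $m=\int p_{f,\sigma}\,d\Pi$, and define
$$
a(y)=\Pi\big\{f-f_0\notin W\ \text{ or }\ (y-f)/\sigma\notin G\ \big|\ Y=y\big\}.
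$$
If $(f,\sigma)$ is drawn from the prior and $Y$ from $p_{f,\sigma}$, then $(Y-f)/\sigma$ is standard normal. Bayes' formula, (b) and (7) therefore give
$$
\int a\,m\le3e^{-5w}.
$$

For $(f,\sigma)\in U$, we have $p_{f,\sigma}\ge(\sigma_0/\sigma)^np_{f,\sigma_0}\ge e^{-1/2}p_{f,\sigma_0}$ pointwise. Completing the square gives
$$
\int\frac{p_0^2}{p_{f,\sigma_0}}=e^{|f-f_0|^2/\sigma_0^2}\le e^w .
$$
Restrict the mixture $m$ to $U$ and use the convexity of $x\mapsto1/x$. By (a),
$$
\int\frac{p_0^2}{m}\le\frac1{\Pi(U)}\sup_{(f,\sigma)\in U}\int\frac{p_0^2}{p_{f,\sigma}}\le e^{2w+1/2}\le e^{3w}.
$$
Since $0\le a\le1$, the Cauchy–Schwarz inequality now gives
$$
\mathbb E_0a(Y)\le\Big(\int a\,m\Big)^{1/2}\Big(\int\frac{p_0^2}{m}\Big)^{1/2}\le\sqrt3\,e^{-w}. \tag{8}
$$

*Step 3: Two typical decompositions are close.* Draw $Y$ from the true law and $(f,\sigma)$ from the posterior, and put $z=(Y-f)/\sigma$. By (7) and (8), outside an event of probability at most $2e^{-5w}+\sqrt3e^{-w}\le2e^{-w}$, both $z$ and $z_0$ lie in $G$ and $f-f_0$ lies in one of the subspaces $V$.

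Project the identity $f-f_0=\sigma_0z_0-\sigma z$ on this subspace. It gives
$$
|f-f_0|=|\sigma_0P_Vz_0-\sigma P_Vz|\le\rho(\sigma+\sigma_0).
$$
Comparing lengths in the same identity gives
$$
\sqrt n\,|\sigma-\sigma_0|\le\big|\sigma|z|-\sigma_0|z_0|\big|+\rho(\sigma+\sigma_0)\le|f-f_0|+\rho(\sigma+\sigma_0)\le2\rho(\sigma+\sigma_0).
$$
The condition $u\le n/256$ means that $4\rho\le\sqrt n$. Hence $|\sigma-\sigma_0|\le(\sigma+\sigma_0)/2$, and so $\sigma+\sigma_0\le4\sigma_0$. We conclude that
$$
\|f-f_0\|_n\le\frac{4\sigma_0\rho}{\sqrt n}=16\sigma_0\sqrt{u/n},\qquad
|\sigma^2-\sigma_0^2|\le\frac{2\rho(\sigma+\sigma_0)^2}{\sqrt n}\le128\sigma_0^2\sqrt{u/n}.\qquad∎
$$
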